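\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathfrak{W}}

\begin{document}

\title[The limit theorem for bootstrap random walks]{A Short Proof of the Limit Theorem for Bootstrap Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partial products of the increments of a simple symmetric random walk are the increments of a second such walk. Collevecchio, Hamza and Shi showed that the walks obtained by repeating this operation, over any group of prime order, converge jointly after scaling to independent Brownian motions. We give a short and elementary proof, made up of one induction and one Taylor expansion. It needs no arithmetic of binomial coefficients, no law of large numbers and no martingale limit theorem. It holds over every finite group, and it allows the order of the iterates to grow with the number of steps.
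\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\xi_1,\xi_2,\ldots$ be independent fair signs, let $\eta_j=\xi_1\cdots\xi_j$, and form the sums
$$X_n=\sum_{j=1}^n\xi_j\quad\mbox{and}\quad Y_n=\sum_{j=1}^n\eta_j.$$
Both are simple symmetric random walks, and either one determines the other. On the diffusive scale, however, they converge to two independent Brownian motions. Collevecchio, Hamza and Shi \cite{CHS} call the passage from $X$ to $Y$ bootstrapping. Their main result \cite[Theorem 23]{CHS} is that this asymptotic independence persists when the operation is applied any number $K$ of times, and when $\{-1,+1\}$ is replaced with a set of real numbers carrying a group structure of prime order $p$. The aim of this note is to prove that theorem by simpler means.

The proof in \cite{CHS} writes each increment as a product of powers of the $\xi_j$, studies the exponents modulo $p$ through Lucas' theorem, and computes the correlations. It then solves a system of equations in the group to obtain an independence property, deduces a strong law for the squared increments, applies the martingale invariance principle of Scott \cite{Scott}, and removes a time change. Biased signs were later treated in \cite{CHL}. For a pair of walks with steps $\pm1$, a criterion valid for all non-anticipative recycling rules is given in \cite{CHSW} and applied to random rules in \cite{HT}. It settles the case of $(X,Y)$ quickly, but it too rests on a general martingale limit theorem, namely \cite[Theorem VIII.3.11]{JS}.

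We never compute the increments. An induction shows that the increment of the joint process at time $j$ is centred given the past at time $j-1$, and has independent components given the past at time $j-K-1$. We then expand the characteristic function to second order, and condition the linear term on the first of these pasts and the quadratic term on the second. This identifies the limit directly. Donsker's theorem is used only for the tightness of each walk taken alone.

The ingredients have precedents. For groups of prime order, the two properties just stated are Propositions 11 and 16 of \cite{CHS}, and related independence properties of cellular automata appear in \cite{MM}. Tightness is deduced from the marginals as in \cite[Section 4]{CHSW}. Expanding a characteristic function one step at a time is classical for martingales (see \cite{Brown}), and deleting a few neighbouring summands from the exponent is a standard device for weakly dependent variables (see \cite{Tikhomirov}). Our contribution is the inductive proof of Lemma \ref{column}, and the observation that these devices lead from it straight to the theorem.

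Section \ref{simple} illustrates the idea for signs. The complete proof is in Sections \ref{setup} and \ref{clt}. Section \ref{growing} gives an extension to iterates of growing order.

\section{Simple bootstrap walks}\label{simple}

Keep the signs $\xi_j$ and $\eta_j$ of Section \ref{intro}, and let $\zeta_j=\eta_1\cdots\eta_j$ be the increments of a third walk. Each of $\xi_j$, $\eta_j$ and $\zeta_j$ is a fair sign given the past at time $j-1$. Their dependence shows in the cross products: for $j\geq3$,
$$\xi_j\eta_j=\eta_{j-1},\qquad\eta_j\zeta_j=\zeta_{j-1},\qquad\xi_j\zeta_j=\zeta_{j-2}.$$
At time $j-1$ these products are already known. Seen from time $j-3$ they have mean zero, as they would for independent walks. Between these two times the walks, normalised by $\sqrt n$, move by at most $2/\sqrt n$. It therefore costs very little to condition on the earlier time when dealing with second-order terms. The general case is the same, with a delay of $K$ steps in place of two.

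\section{The model setup}\label{setup}

Let $(\U,\otimes)$ be a finite group with unit $e$, and let $\xi_1,\xi_2,\ldots$ be independent and uniform on $\U$. Write $\F_j=\sigma(\xi_1,\ldots,\xi_j)$, with $\F_0$ trivial. The iterated partial products are
$$\eta_{0,j}=\xi_j,\qquad\eta_{k,j}=\eta_{k-1,1}\otimes\cdots\otimes\eta_{k-1,j},\qquad k,j\geq1.$$
Thus $\eta_{k,j}$ is $\F_j$-measurable and, with $\eta_{k,0}=e$,
\begin{equation}\label{rec}
\eta_{k,j}=\eta_{k,j-1}\otimes\eta_{k-1,j},\qquad k,j\geq1.
\end{equation}

Let $f:\U\to\R$ satisfy $\E[f(\xi_1)]=0$ and $\sigma^2=\E[f(\xi_1)^2]>0$. The bootstrap random walks are
$$Y_{k,n}=\sum_{j=1}^nf(\eta_{k,j}),\qquad k,n\geq0.$$
The model of \cite{CHS} is the case where $\U\subset\R$ has prime order and $f(u)=u$.

The next lemma is all we need to know about the array $(\eta_{k,j})$.

\begin{lemma}\label{column}
Let $k\geq0$ and $0\leq r<j$. Conditionally on $\F_{j-r-1}$, the vector $(\eta_{k,j},\ldots,\eta_{k+r,j})$ is uniform on $\U^{r+1}$.
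\end{lemma}

\begin{proof}
We use induction on $r$, for all $k$ and $j$ at once. By \eqref{rec},
$$\eta_{k,j}=(\eta_{k,j-1}\otimes\cdots\otimes\eta_{1,j-1})\otimes\xi_j$$
is a translate of $\xi_j$ by an $\F_{j-1}$-measurable element. This is the case $r=0$.

For $r\geq1$, consider the vector
$$V=(\eta_{k,j},\ \eta_{k+1,j-1},\ldots,\eta_{k+r,j-1}).$$
Its last $r$ entries are $\F_{j-1}$-measurable and, by the induction hypothesis, uniform on $\U^r$ given $\F_{j-r-1}$. Its first entry is uniform given $\F_{j-1}$. Hence $V$ is uniform on $\U^{r+1}$ given $\F_{j-r-1}$. So is its image under the bijection
$$(x_0,x_1,\ldots,x_r)\longmapsto(x_0,\ x_1\otimes x_0,\ \ldots,\ x_r\otimes\cdots\otimes x_0),$$
and by \eqref{rec} this image is $(\eta_{k,j},\ldots,\eta_{k+r,j})$.
\end{proof}

\section{The functional central limit theorem}\label{clt}

Set $W_n=(Y_{0,n},\ldots,Y_{K,n})$ and $\W_n(t)=W_{\floor{nt}}/(\sigma\sqrt n)$, $t\in[0,1]$.

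\begin{theorem}\label{main}
For every $K\geq1$, $\W_n$ converges weakly in the Skorokhod space $D([0,1],\R^{K+1})$ to a process whose $K+1$ components are independent standard Brownian motions.
\end{theorem}

Besides L\'evy's continuity theorem, we use two textbook facts \cite[Sections 5, 7 and 8]{Billingsley}. First, take a real random walk with independent, identically distributed, centred steps of finite variance. Its diffusively rescaled polygonal paths are tight in $C[0,1]$; this is the tightness half of Donsker's theorem. Second, a tight sequence of continuous processes converges weakly if its finite-dimensional distributions converge.

\begin{proof}
\underline{(1) Tightness.}

By Lemma \ref{column} with $r=0$, each sequence $(\eta_{k,j})_{j\geq1}$ is independent and uniform. Each component of the polygonal interpolation of $\W_n$ is therefore tight in $C[0,1]$. So is the whole interpolation in $C[0,1]^{K+1}$, since a product of compact sets is compact. As $f$ is bounded, the interpolation is uniformly within $O(n^{-1/2})$ of $\W_n$. It remains to find the limits of the finite-dimensional distributions of $\W_n$.

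\underline{(2) Finite-dimensional distributions.}

Fix $0=t_0<\cdots<t_m=1$ and $b_1,\ldots,b_m\in\R^{K+1}$, and let $n>K$. For $\floor{nt_{q-1}}<j\leq\floor{nt_q}$, put
$$R_j=\frac{b_q\cdot(W_j-W_{j-1})}{\sigma\sqrt n}\quad\mbox{and}\quad v_j=\frac{|b_q|^2}n,$$
so that
$$\sum_{j=1}^nR_j=\sum_{q=1}^mb_q\cdot\big(\W_n(t_q)-\W_n(t_{q-1})\big),\qquad
\sum_{j=1}^nv_j\longrightarrow\sum_{q=1}^m|b_q|^2(t_q-t_{q-1}).$$
By the continuity theorem, it suffices to show that $\E[Z_n]\to1$, where
$$Z_j=\exp\Big(\sum_{\ell=1}^j\big(iR_\ell+\tfrac12v_\ell\big)\Big),\qquad Z_0=1.$$
Lemma \ref{column}, with $r=0$ and then with $r=K$, gives
\begin{equation}\label{moments}
\E[R_j\,|\,\F_{j-1}]=0\quad(j\geq1),\qquad\E[R_j^2\,|\,\F_{j-K-1}]=v_j\quad(j>K).
\end{equation}

In what follows, the constants in $O(\cdot)$ are non-random and do not depend on $j$ or $n$. We have $R_j=O(n^{-1/2})$, $v_j=O(n^{-1})$ and hence $Z_j=O(1)$. By Taylor's formula,
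\begin{equation}\label{taylor}
Z_j-Z_{j-1}=iR_jZ_{j-1}+\tfrac12(v_j-R_j^2)Z_{j-1}+O(n^{-3/2}).
\end{equation}
In particular $Z$ moves by $O(n^{-1/2})$ in one step, and thus also in $K$ steps. Since $v_j-R_j^2=O(n^{-1})$, it follows that, for $j>K$,
$$Z_j-Z_{j-1}=iR_jZ_{j-1}+\tfrac12(v_j-R_j^2)Z_{j-K-1}+O(n^{-3/2}).$$
By \eqref{moments}, the first two terms on the right have mean zero. Summing over $K<j\leq n$, we obtain
\[\E[Z_n]=\E[Z_K]+O(n^{-1/2})=1+O(n^{-1/2}).\qedhere\]
\end{proof}

\begin{remark}
Theorem \ref{main} contains Theorem 23 of \cite{CHS}, and with it the three-dimensional Theorem 8 there. The group need not be commutative or of prime order. Since $f$ need not be injective, the lazy walks of \cite[Remark 21]{CHS} are covered as well.
\end{remark}

\section{Iterates of growing order}\label{growing}

The delay in the proof above need not be bounded. It is enough that it be small compared with $n$.

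\begin{proposition}\label{grow}
Fix $d\geq1$, and let $0\leq k_0<\cdots<k_d$ be integers depending on $n$ such that $r=k_d-k_0=o(n)$. Then
$$\frac1{\sigma\sqrt n}\big(Y_{k_0,\floor{nt}},\ldots,Y_{k_d,\floor{nt}}\big),\qquad t\in[0,1],$$
converges weakly to a standard $(d+1)$-dimensional Brownian motion.
\end{proposition}

\begin{proof}
Follow the proof of Theorem \ref{main} with $W_j=(Y_{k_0,j},\ldots,Y_{k_d,j})$ and $b_q\in\R^{d+1}$. Tightness and \eqref{taylor} are unchanged, and Lemma \ref{column} gives \eqref{moments} with $r$ in place of $K$. For $j\leq r$, \eqref{taylor} and the first identity in \eqref{moments} give $\E[Z_j-Z_{j-1}]=O(n^{-1})$. That identity also shows that the $R_\ell$ are orthogonal. Hence, for $j>r$ and some constant $C$,
$$\E|Z_{j-1}-Z_{j-r-1}|\leq C\,\E|R_{j-r}+\cdots+R_{j-1}|+Cr/n=O\big(\sqrt{r/n}\big).$$
Replacing $Z_{j-1}$ with $Z_{j-r-1}$ in the second term of \eqref{taylor} now gives $\E[Z_j-Z_{j-1}]=O\big(n^{-1}\sqrt{r/n}\big)$ for $j>r$. Summing over $j$, we get $\E[Z_n]=1+O\big(\sqrt{r/n}\big)$, which tends to $1$.
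\end{proof}

\begin{remark}
There is no $\varepsilon\in(0,1]$ for which the condition $r=o(n)$ can be relaxed to $r\leq\varepsilon n$. Take $\U=\{-1,+1\}$ and set $\eta_{k,j}=1$ for $j\leq0$. The identity
$$\eta_{k,j}=\eta_{k+r,j}\,\eta_{k+r,j-r},\qquad k\geq0,\ j\in\mathbb{Z},$$
holds for $r=1$ by \eqref{rec}, and substituting it into itself carries it from $r$ to $2r$. Thus $Y_{r,j}=Y_{0,j}$ for $j\leq r$ whenever $r$ is a power of $2$. If $r$ is the largest power of $2$ not exceeding $\varepsilon n$, these two walks coincide, after scaling, on $[0,\varepsilon/2]$.
\end{remark}

\end{document}
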